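\documentclass[sn-mathphys]{sn-jnl}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{Dissociation and recombination of bottomonium states from the quantum evolution of many heavy-quark pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The bottomonium yield in relativistic heavy-ion collisions results from screening, dissociation and recombination in the Quark Gluon Plasma (QGP). Rate equations include all $b\bar b$ pairs of an event but not their quantum evolution, while Lindblad equations are normally solved for one pair. We study the non-abelian Lindblad equation for any finite number of interacting pairs in a time-dependent medium. We prove that the part of the yield which involves $k$ additional heavy quarks is suppressed by $N_c^{-2k}$, where $N_c$ is the number of colors. Two-body problems therefore determine the yield up to relative order $1/N_c^2$, and three-body problems up to $1/N_c^4$. The leading order is solved explicitly. It is a Bateman chain of density matrices, and it gives $R_{AA}$ as a sum of primordial, correlated and uncorrelated terms. The quarks need not be dilute or thermalized, and the bound states need not be narrow or adiabatic. In the Langevin approximation we also obtain the correlation volume of a pair in an expanding fireball in closed form.}

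\keywords{Quark Gluon Plasma, Bottomonium, Recombination, Dissociation, Lindblad equation, Large-$N_c$ expansion.}

\maketitle

\section{Introduction}\label{Intro}

Quarkonium suppression has served as a probe of the Quark Gluon Plasma (QGP) since it was linked to color screening~\cite{Satz}. In Pb+Pb collisions at $\sqrt{s_{\rm NN}}$ = 5.02 TeV the suppression grows from $\Upsilon(1S)$ to $\Upsilon(3S)$~\cite{CMS1,CMS2}. To interpret this pattern one must also know how many bound states are formed inside the medium. The recombining quark and antiquark may come from the same hard scattering (correlated recombination) or from different ones (uncorrelated recombination).

Kinetic models describe these processes by gain and loss terms~\cite{Thews}. Abdulsalam, Ilahi, Alabbasi and Kassim~\cite{Source} proposed to decouple the two, and to treat recombination followed by dissociation as a Bateman decay chain~\cite{Bateman}. Coupled Boltzmann equations include both kinds of recombination semiclassically~\cite{Yao}. With lattice-constrained rates, regeneration becomes the leading source of all three states in central collisions~\cite{WuRapp}; see also Ref.~\cite{WuBoydRapp}. That calculation uses a parameterized correlation volume and a thermal relaxation factor. Its authors name a quantum treatment of regeneration from all pairs as a missing ingredient.

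Lindblad equations give the quantum evolution of one pair~\cite{Akamatsu,Brambilla,ZhengShi}, now for any ratio of temperature to binding energy~\cite{ULE}. For several pairs the dimension of the problem is prohibitive~\cite{Comparative,Rothkopf}, and two routes have been taken. Blaizot and Escobedo reduced the many-pair equation semiclassically~\cite{BlaizotEscobedo}. Armesto, Escobedo, Ferreiro and L\'opez-Pardo obtained a recombination formula from the two-body equation~\cite{Armesto1,Armesto2}. They assumed binary interactions, uncorrelated thermal quarks, no depletion, adiabatic bound states and no further quantum jump after capture. The closest precursor of our method is the work of Escobedo on one static pair at large $N_c$~\cite{Escobedo}. He showed that the quarks of an octet evolve independently, that singlet survival is governed by an effective Hamiltonian, and that the octets feed a singlet population of order $1/N_c^2$ without being depleted.

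In this study we treat any number of moving and mutually interacting pairs. The main result is Eq.~(\ref{Main}), which reduces the many-pair problem to few-body problems at every order in $1/N_c^2$. Its leading term, Eq.~(\ref{RAA}), derives a decoupling of the kind postulated in Ref.~\cite{Source} and needs none of the five assumptions listed above. The tools are the cluster decomposition of statistical mechanics and 't~Hooft's counting of color loops~\cite{tHooft}. The work is analytical and contains no fit to data.

\section{Theoretical framework}

\subsection{Initial production of bottom pairs}

Let $\eps=1/N_c$. An event at a given impact parameter contains $m$ pairs from independent hard scatterings, with $m$ bounded by the number of binary collisions. Its factorial moments are
\begin{equation}
\nu_1=\langle m\rangle,\qquad \nu_2=\langle m(m-1)\rangle,\qquad \nu_3=\langle m(m-1)(m-2)\rangle .
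\end{equation}
The $2m$ particles, labeled $\alpha,\beta$, are treated as distinguishable. Their color charges are $T^a_\alpha=t^a$ for a quark and $-(t^a)^{\rm T}$ for an antiquark, with $\Tr\, t^at^b=\delta^{ab}/2$. Repeated color indices are summed. For any quark $i$ and antiquark $j$, the singlet projector of the pair $e=\{i,j\}$ is
\begin{equation}\label{Proj}
P_e=\eps^2-2\eps\,T^a_iT^a_j .
\end{equation}

At the initial time $\tau_0$ each produced pair is in the state
\begin{equation}\label{Init}
\varrho=(1-c\eps^2)\,\sigma_o\otimes\frac{1-P}{N_c^2-1}+\eps^2\sigma_s\otimes P .
\end{equation}
Here $\sigma_o$ and $\sigma_s$ are arbitrary positive operators on the positions and spins, with $\Tr\,\sigma_o=1$ and $\Tr\,\sigma_s=c\le N_c^2$. The singlet fraction is thus $c/N_c^2$. Random colors correspond to $c=1$, and gluon fusion at threshold, with singlet fraction $2/(N_c^2-2)$, has the same scaling. The one-particle marginals of $\sigma_o$ are denoted $\sigma_b$ and $\sigma_{\bar b}$.

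With $z=(1-c\eps^2)/(1-\eps^2)$, Eq.~(\ref{Init}) reads $\varrho=\eps^2[z\sigma_o\otimes1+(\sigma_s-z\sigma_o)\otimes P]$. The partial trace of $P$ over one particle is $\eps$ times the unit matrix. The initial state of any set $X$ of $p$ particles therefore has the form
\begin{equation}\label{InitX}
\rho^X(\tau_0)=\eps^{p}\sum_M a_M\otimes\prod_{e'\in M}P_{e'} .
\end{equation}
The sum runs over the collections $M$ of produced pairs lying wholly in $X$. The operators $a_M$ have finite trace norm $\|a_M\|_1$ and are analytic in $\eps^2$ for $|\eps|<1$.

\subsection{Color screening}

All heavy particles interact with each other through
\begin{equation}\label{Ham}
H(\tau)=\sum_\alpha h_\alpha-2\eps\sum_{\alpha<\beta}V_{\alpha\beta}(\tau)\,T^a_\alpha T^a_\beta .
\end{equation}
Here $h_\alpha$ is the kinetic energy. The real potential $V_{\alpha\beta}$ depends on the two positions and on time, so it contains the screening by an inhomogeneous, cooling medium. Bound states may melt and reappear. We assume $\|V_{\alpha\beta}\|\le V_0$. Thus the Coulomb singularity is regulated at distances of order the inverse quark mass, and the confining term saturates.

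\subsection{Medium dynamics}

The medium couples to the color charges smeared in space and time,
\begin{equation}\label{Charge}
n^a_q(t)=\sqrt{2\eps}\;e^{iHt}\sum_\alpha g_{\alpha q}(t)\,T^a_\alpha\;e^{-iHt}.
\end{equation}
The label $q$ denotes a mode of the medium, such as a momentum transfer, and $g_{\alpha q}(t)$ acts on the position and spin of particle $\alpha$. The dependence of $H$ and $g$ on $\tau$ is understood, and it is piecewise continuous. The density matrix obeys
\begin{equation}\label{Lind}
\frac{d\rho}{d\tau}=-i[H,\rho]-K\rho-\rho K^\dagger+\sum_qL^a_q\rho L^{a\dagger}_q ,
\end{equation}
with
\begin{equation}\label{LK}
L^a_q=\int dt\,n^a_q(t),\qquad K=\sum_q\int dt\,dt'\,\theta(t-t')\,n^{a\dagger}_q(t)\,n^a_q(t').
\end{equation}
Since $K+K^\dagger=\sum_qL^{a\dagger}_qL^a_q$, the evolution preserves the trace. Equation~(\ref{Lind}) is the universal Lindblad equation of Nathan and Rudner~\cite{Nathan} for $2m$ color charges. For $m=1$ it is the equation of Ref.~\cite{ULE}. Instantaneous jumps are included by taking $g\propto\delta(t)$ and $\theta(0)=1/2$.

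We assume a finite collision rate and a short memory, in the sense that
\begin{equation}\label{Memory}
G(x)=\sup_\tau\sum_q\Big(\int dt\,e^{x|t|}\max_\alpha\|g_{\alpha q}(t)\|\Big)^2<\infty\quad\text{for all }x .
\end{equation}
The time profile may be instantaneous, Gaussian, or of any shape cut off at a finite time. Neither $V_0$ nor $G$ has to be small. When $N_c$ varies we hold $h$, $V$, $g$, $\sigma_o$, $\sigma_s$ and the distribution of $m$ fixed. This is the 't~Hooft limit, in which binding energies and widths stay finite.

Let $\Pi_\Upsilon$ be a fixed projector on the position and spin state of the bottomonium of interest. It may include cuts in $p_T$ and rapidity. The direct yield at the final time $\tau_f$ is
\begin{equation}\label{Yield}
N_\Upsilon=\Big\langle\sum_e\Tr\big[\Pi_{\Upsilon,e}\,P_e\,\rho(\tau_f)\big]\Big\rangle ,
\end{equation}
where $e$ runs over all $m^2$ quark-antiquark combinations.

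\section{Decoupling dissociation and recombination}

Fix a pair $e=\{i,j\}$ and a set $A$ of other particles, which we call spectators. Let $\rho^{e\cup A}$ solve Eq.~(\ref{Lind}) for these particles alone, starting from Eq.~(\ref{InitX}). Define
\begin{align}
y_e(A)&=N_c^2\,\Tr\big[\Pi_{\Upsilon,e}\,P_e\,\rho^{e\cup A}(\tau_f)\big],\label{ydef}\\
\hat y_e(A)&=\sum_{B\subseteq A}(-1)^{|A|-|B|}\,y_e(B).\label{Cluster}
\end{align}
By inclusion-exclusion, Eq.~(\ref{Cluster}) is equivalent to $y_e(A)=\sum_{B\subseteq A}\hat y_e(B)$ for all $A$. Hence $\hat y_e(A)$ is the part of the yield that requires every spectator in $A$. We shall prove that
\begin{equation}\label{Main}
\boxed{\;\hat y_e(A)=N_c^{-2|A|}\,F_{e,A}(1/N_c^2)\;}
\end{equation}
for all $N_c\ge2$, where $F_{e,A}$ is analytic in the unit disc and does not depend on the particles outside $e\cup A$. In particular, its series in $1/N_c^2$ converges at $N_c=3$. The proof has four steps.

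\paragraph{Expansion in diagrams.}
Let $X=e\cup A$ and $p=|A|+2$. Expand every $e^{\pm iHt}$ in Eq.~(\ref{Charge}) in its Dyson series in $V$. Expand the solution of Eq.~(\ref{Lind}) around the evolution generated by $\sum h_\alpha$, and insert Eq.~(\ref{InitX}). In each term of $y_e(A)$ the color charges occur in contracted pairs $2\eps\,T^a_\alpha\cdots T^a_\beta$. We call such a pair a line between $\alpha$ and $\beta$, allowing $\alpha=\beta$, and we call the term a diagram. Each factor $V_{\alpha\beta}$ carries one line. So do the two factors $g$ in each insertion of $K$, $K^\dagger$ or $L\cdots L^\dagger$.

A diagram is the product of a color factor and a spatial factor. The spatial factor is the time-integrated trace of $a_M$ with $\Pi_\Upsilon$, free unitary propagators and the operators $V$ and $g$. Give each line a weight $x>0$, and put $\bar V=p(p-1)V_0/2$. The weighted norms of the terms of $e^{\pm iHt}$ add up to at most $e^{x\bar V|t|}$. Per unit time, the potential in the commutator then contributes at most $2x\bar V$. The terms with $K$ and $K^\dagger$ together contribute at most $xp^2G(2x\bar V)$, and so does the jump term. If $l$ is the number of lines of a diagram, it follows that
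\begin{equation}\label{Conv}
\sum_{\rm diagrams}x^{l}\,|\text{spatial factor}|\le B_p(x),
\end{equation}
where
\begin{equation}\label{Bp}
B_p(x)=\sum_M\|a_M\|_1\,\exp\Big\{2x(\tau_f-\tau_0)\big[\bar V+p^2G(2x\bar V)\big]\Big\}
\end{equation}
is finite for every $x$.

\paragraph{Color factor of a diagram.}
The color factor is $\eps^{p-2}$ times the color trace of the lines, of $P_e$ and of the initial projectors. Add the generator $t^0=1/\sqrt{2N_c}$, and let $\tilde T$ denote the resulting U($N_c$) charges. Then
\begin{equation}\label{UN}
2\eps\,T^a_\alpha\cdots T^a_\beta=2\eps\,\tilde T^a_\alpha\cdots\tilde T^a_\beta\mp\eps^2\,1\cdots1,
\qquad P_e=-2\eps\,\tilde T^a_i\tilde T^a_j ,
\end{equation}
with the lower sign for a quark and an antiquark. Up to signs, every projector is a U($N_c$) line. Every other line is either a U($N_c$) line or is deleted at the cost of $\eps^2$. The color factor splits into $2^l$ terms.

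Consider a term with $u$ deleted lines and $r$ U($N_c$) lines, projectors included. Suppose these $r$ lines join the $p$ particles into $\kappa$ connected components. The color trace is a product of $p$ traces of generators, one for each particle. For an antiquark, transposition only reverses their order. Lines are removed with the U($N_c$) Fierz identities
\begin{equation}\label{Fierz}
2\,\Tr(t^aY)\,\Tr(t^aZ)=\Tr(YZ),\qquad 2\,\Tr(t^aYt^aZ)=\Tr\,Y\;\Tr\,Z .
\end{equation}
Remove first the $p-\kappa$ lines of a spanning forest. Each merges two traces, so $\kappa$ traces remain. Each of the other $r-p+\kappa$ lines merges two traces or splits one. If $\lambda\ge0$ of them merge, we end with $r-p+2\kappa-2\lambda$ empty traces, each equal to $1/\eps$. The term is therefore
\begin{equation}\label{Power}
\pm\,\eps^{p-2}\,\eps^{2u}\,\eps^{r}\,\eps^{-(r-p+2\kappa-2\lambda)}=\pm\,\eps^{2(p-1-\kappa+u+\lambda)} .
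\end{equation}
As $\kappa\le p$, the color factor is at most $2^lN_c^2$ in modulus. By Eq.~(\ref{Conv}) the expansion converges absolutely, even if the lines are multiplied by arbitrary constants.

\paragraph{Cancellation of detached spectators.}
Call a diagram linked if each spectator is joined to $i$ or $j$ by a chain of lines, projectors not counted. Let $y^{\rm link}_e(B)$ be the sum of the linked diagrams of the system $e\cup B$.

Split $X$ into $X_1=e\cup B$ and $X_2=A\setminus B$, and keep only the diagrams with no line between the two parts. Multiply each line between $\alpha,\beta\in X_1$ by a real variable $x_{\alpha\beta}=x_{\beta\alpha}$. These diagrams are the expansion of Eq.~(\ref{Lind}) with the cross potentials and the cross products $g_\alpha\cdots g_\beta$ omitted. The Hamiltonian is then a sum $H_1+H_2$ of commuting parts. In Eq.~(\ref{Charge}), $H_2$ cancels for $\alpha\in X_1$ and $H_1$ cancels for $\alpha\in X_2$. The generator is thus a sum of one acting on $X_1$ and one acting on $X_2$.

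The second of these is the unmodified generator (\ref{Lind}) of $X_2$, and it preserves the trace. The observable acts only on $X_1$. So $X_2$ can be traced out at $\tau_0$, whatever its initial correlation with $X_1$. The sum of the retained diagrams therefore equals the sum of all diagrams of $X_1$ alone. This is an identity between convergent power series in the $x_{\alpha\beta}$, so it holds for each monomial. Whether all of $B$ is joined to $e$ depends only on the monomial. Hence the diagrams of $X$ in which exactly the spectators in $B$ are joined to $e$ add up to $y^{\rm link}_e(B)$. Summing over $B$ and comparing with Eq.~(\ref{Cluster}) gives
\begin{equation}\label{Linked}
y_e(A)=\sum_{B\subseteq A}y^{\rm link}_e(B),\qquad \hat y_e(A)=y^{\rm link}_e(A).
\end{equation}

\paragraph{Size of the linked diagrams.}
In a linked diagram the lines together with $P_e$ connect all $p$ particles. Deleting $u$ lines leaves $\kappa\le1+u$ components. The exponent in Eq.~(\ref{Power}) is then even and at least $2(p-2)=2|A|$. So the color factor is $\eps^{2|A|}$ times a polynomial in $\eps^2$ whose modulus is at most $2^l$ for complex $|\eps|\le1$. By Eq.~(\ref{Conv}), the series defining $F_{e,A}$ converges uniformly on compact subsets of the unit disc, and
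\begin{equation}\label{Bound}
|\hat y_e(A)|\le N_c^{-2|A|}\,B_{|A|+2}(2).
\end{equation}
This completes the proof of Eq.~(\ref{Main}).

\paragraph{Reduction to few-body problems.}
The yield (\ref{Yield}) is $\eps^2$ times the average of $\sum_e\sum_A\hat y_e(A)$, which is a finite sum. For every $k\ge0$ we obtain
\begin{equation}\label{Trunc}
N_\Upsilon=\frac1{N_c^2}\bigg[\Big\langle\sum_e\sum_{|A|\le k}\hat y_e(A)\Big\rangle+O\big(N_c^{-2k-2}\big)\bigg].
\end{equation}
Only systems of at most $k+2$ particles appear. Let the subscripts d and nd denote pairs $e$ from the same and from different hard scatterings. The case $k=0$ is
\begin{equation}\label{Binary}
N_c^2N_\Upsilon=\nu_1\,y_{\rm d}(\emptyset)+\nu_2\,y_{\rm nd}(\emptyset)+O(N_c^{-2}).
\end{equation}
For $k=1$ the error falls to $O(N_c^{-4})$ on adding
\begin{equation}\label{Ternary}
\nu_2\big[\hat y_{\rm d}(b)+\hat y_{\rm d}(\bar b)+\hat y_{\rm nd}(b')+\hat y_{\rm nd}(\bar b')\big]
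+\nu_3\big[\hat y_{\rm nd}(b)+\hat y_{\rm nd}(\bar b)\big].
\end{equation}
A primed spectator is the production partner of a member of $e$. An unprimed one comes from another scattering.

\paragraph{Solution at leading order.}
For two particles put $P^\perp=1-P$ and write $\rho^e=\eps^2(\rho_s\otimes P+\rho_o\otimes P^\perp)$, so that $y_e(\emptyset)=\Tr\,\Pi_\Upsilon\rho_s(\tau_f)$. With $H_0=h_i+h_j$, Eqs.~(\ref{Proj}) and (\ref{Ham}) give
\begin{equation}
H=\big[H_0+(1-\eps^2)V_{ij}\big]P+\big[H_0-\eps^2V_{ij}\big]P^\perp .
\end{equation}
The other color structures in Eq.~(\ref{Lind}) are $\Theta_{\alpha\beta}(Z)=2\eps\,T^a_\alpha ZT^a_\beta$ with $Z=P$ or $P^\perp$. In the jump term $Z$ comes from $\rho^e$, and in $K$ it comes from the propagator between the two charges. The Fierz identity gives $\Theta_{ii}(1)=1-\eps^2$ and $\Theta_{ii}(P)=\eps^2P^\perp$. Using also Eq.~(\ref{Proj}) and $(T^a_i+T^a_j)P=0$, we find
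\begin{align}
\Theta_{ii}(P)&=\eps^2P^\perp, &\Theta_{ii}(P^\perp)&=(1-\eps^2)P+(1-2\eps^2)P^\perp,\nonumber\\
\Theta_{ij}(P)&=-\eps^2P^\perp, &\Theta_{ij}(P^\perp)&=-(1-\eps^2)P+2\eps^2P^\perp,\label{Theta}
\end{align}
and the same with $i\leftrightarrow j$.

The equations for $\rho_s$ and $\rho_o$, and their Dyson solution, are thus analytic in $\eps^2$. We may set $\eps=0$ with an error $O(\eps^2)$. Then $\Theta_{\alpha\beta}(P)$ vanishes. In the $P^\perp$ component only the terms with $\alpha=\beta$ survive, and their operators $e^{iH_0t}g_{\alpha q}e^{-iH_0t}$ act on one particle. In the $P$ component the signs in Eq.~(\ref{Theta}) produce the difference $d_q=g_{iq}-g_{jq}$. The result is
\begin{align}
\frac{d\rho_o}{d\tau}&=(\mathcal L_b+\mathcal L_{\bar b})\,\rho_o ,\label{Parent}\\
\frac{d\rho_s}{d\tau}&=-i\big(H_{\rm eff}\,\rho_s-\rho_sH_{\rm eff}^\dagger\big)+\sum_qC_q\,\rho_o\,C_q^\dagger .\label{Daughter}
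\end{align}
Here $\mathcal L_b$ and $\mathcal L_{\bar b}$ are the generators (\ref{Lind}) for a single particle, with $\sqrt{2\eps}\,T^a$ replaced by 1. With $H_s=H_0+V_{ij}$, the capture operators and the complex Hamiltonian are
\begin{align}
C_q&=\int dt\,e^{iH_st}\,d_q(t)\,e^{-iH_0t},\label{Capture}\\
H_{\rm eff}&=H_s-i\sum_q\int dt\,dt'\,\theta(t-t')\,
e^{iH_st}d_q^\dagger(t)\,e^{-iH_0(t-t')}d_q(t')\,e^{-iH_st'}.\label{Heff}
\end{align}
A d pair starts from $(\rho_s,\rho_o)=(\sigma_s,\sigma_o)$. An nd pair has random colors and starts from $\rho_s=\rho_o=\sigma_b\otimes\sigma_{\bar b}$.

Equation~(\ref{Parent}) does not contain $\rho_s$. The system is therefore a decay chain, as summarized in Table~\ref{Chain}. Let $U(\tau,s)$ be the time-ordered evolution operator of $H_{\rm eff}$. The solution, as differentiation confirms, is
\begin{align}
\rho_s(\tau)={}&U(\tau,\tau_0)\,\rho_s(\tau_0)\,U^\dagger(\tau,\tau_0)\nonumber\\
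&+\int_{\tau_0}^\tau ds\sum_qU(\tau,s)\,C_q(s)\,\rho_o(s)\,C_q^\dagger(s)\,U^\dagger(\tau,s).\label{Solution}
\end{align}

\begin{table}[h]
\begin{center}
\caption{A nuclear decay chain compared with Eqs.~(\ref{Parent}) and (\ref{Daughter}). The analogy at the level of particle numbers is the one used in Ref.~\cite{Source}.}\label{Chain}
\begin{tabular}{p{4.6cm}|p{6.2cm}}
\hline
Nuclear decay & Quantum recombination\\
\hline
Parent number $N_1$ & Open pair state $\rho_o$\\
Daughter number $N_2$ & Singlet state $\rho_s$\\
Feeding $\lambda_1N_1$ & $\sum_qC_q\rho_oC_q^\dagger$\\
Daughter decay $e^{-\lambda_2(t-s)}$ & $U(\tau,s)\cdots U^\dagger(\tau,s)$\\
Depletion of the parent & Correction of order $1/N_c^2$\\
\hline
\end{tabular}
\end{center}
\end{table}

As the p+p reference we take the singlet yield without a medium, $\eps^2\nu_1Z_\Upsilon$ with $Z_\Upsilon=\Tr\,\Pi_\Upsilon\sigma_s>0$. Equations~(\ref{Binary}) and (\ref{Solution}) then give the nuclear modification factor
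\begin{equation}\label{RAA}
\boxed{\;R_{AA}=S_{\rm prim}+S_{\rm corr}+S_{\rm unc}+O(N_c^{-2})\;}
\end{equation}
with
\begin{align}
S_{\rm prim}&=\frac1{Z_\Upsilon}\Tr\big[\Pi(\tau_0)\,\sigma_s\big],\qquad
S_{\rm corr}=\frac1{Z_\Upsilon}\int_{\tau_0}^{\tau_f}ds\,\Tr\big[W(s)\,\sigma_o(s)\big],\label{Scorr}\\
S_{\rm unc}&=\frac{\nu_2}{\nu_1Z_\Upsilon}\Big\{\Tr\big[\Pi(\tau_0)\,\sigma_b\otimes\sigma_{\bar b}\big]
+\int_{\tau_0}^{\tau_f}ds\,\Tr\big[W(s)\,\sigma_b(s)\otimes\sigma_{\bar b}(s)\big]\Big\}.\label{Sunc}
\end{align}
The states with a time argument evolve by the one-particle generators of Eq.~(\ref{Parent}), and
\begin{equation}\label{PiW}
\Pi(s)=U^\dagger(\tau_f,s)\,\Pi_\Upsilon\,U(\tau_f,s),\qquad W(s)=\sum_qC_q^\dagger(s)\,\Pi(s)\,C_q(s).
\end{equation}
All three terms are non-negative. Cold nuclear matter effects and feed-down are to be applied separately.

\section{Results and discussions}

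Equation~(\ref{RAA}) needs two dynamical inputs. One is the propagation of a single open $b$ quark. The other is a Schr\"odinger equation with a complex Hamiltonian, solved backward from the detected state. The same operator $\Pi(s)$ controls primordial survival and the dissociation of newly formed states. It includes screening, formation time and level mixing.

Four of the assumptions of Refs.~\cite{Armesto1,Armesto2} have become consequences, each with an error of order $1/N_c^2$. These are binary interactions, independent motion of the open quarks, no depletion, and no jump after capture. Thermalization and adiabaticity were not used, and the correlation from the hard scattering is kept.

\paragraph{The error order is sharp.}
Take static particles ($h_\alpha=0$), constant potentials, $g=0$ and $\sigma_s=c\sigma_o$. A d pair and one spectator $\alpha$ then have the color state $\eps^3[z+(c-z)P]$. Put $\Delta=V_{i\alpha}-V_{j\alpha}$ and $t=\tau_f-\tau_0$. We have $P^\perp HP=-2\eps\Delta\,T^a_iT^a_\alpha P$ and $PT^a_iT^b_iP=\tfrac12\eps\,\delta^{ab}P$, so that
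\begin{equation}
PHP^\perp HP=\eps^2(1-\eps^2)\Delta^2P .
\end{equation}
The singlet survives with probability $1-\eps^2(1-\eps^2)\Delta^2t^2+O(t^3)$. Since $c-z=(c-1)/(1-\eps^2)$,
\begin{equation}\label{Sharp}
\hat y_{\rm d}(\alpha)=-\frac{c-1}{N_c^2}\,\overline{\Delta^2}\;t^2+O(t^3),
\end{equation}
where the bar averages over positions. This confirms Eq.~(\ref{Main}) for one spectator by direct calculation. It also shows that the order of the error in Eq.~(\ref{Binary}) cannot be improved in general.

\paragraph{Known limits.}
For one static pair and instantaneous jumps, Eq.~(\ref{Solution}) at fixed positions reads $\rho_s=S\sigma_s+(1-S)\sigma_o$, where $S$ is the singlet survival probability. This agrees with Eq.~(46) of Ref.~\cite{Escobedo}.

A rate equation follows if $\Pi_\Upsilon$ commutes with $H_{\rm eff}$ and the width operator $i(H_{\rm eff}-H_{\rm eff}^\dagger)$ equals a number $\Gamma_\Upsilon(\tau)$ on its range. Then $\Pi(s)=\exp(-\int_s^{\tau_f}\Gamma_\Upsilon d\tau)\,\Pi_\Upsilon$, and at leading order
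\begin{equation}\label{Rate}
N_\Upsilon=N_\Upsilon(\tau_0)\,e^{-\int_{\tau_0}^{\tau_f}\Gamma_\Upsilon d\tau}
+\int_{\tau_0}^{\tau_f}ds\,J(s)\,e^{-\int_s^{\tau_f}\Gamma_\Upsilon d\tau}.
\end{equation}
This is the form of the solution in Ref.~\cite{Thews}. The formation rate is now determined,
\begin{equation}\label{J}
J(s)=\frac1{N_c^2}\sum_q\Tr\Big\{C_q^\dagger\Pi_\Upsilon C_q\big[\nu_1\sigma_o(s)+\nu_2\,\sigma_b(s)\otimes\sigma_{\bar b}(s)\big]\Big\}.
\end{equation}

Equation~(\ref{Rate}) also corrects the Bateman formula of Ref.~\cite{Source}. That formula depends on the rates only through $\Lambda_F=\int J\,d\tau$ and $\Lambda_D=\int\Gamma_\Upsilon d\tau$. These two numbers do not fix the regenerated yield. It is $\Lambda_Fe^{-\Lambda_D}$ if all formation precedes the dissociation, and $\Lambda_F$ in the opposite order. Moreover, without dissociation that formula gives $N_{b\bar b}(1-e^{-\Lambda_F})$, whereas the rate equation it is meant to solve gives $\Lambda_F$.

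\paragraph{Correlated recombination in an expanding fireball.}
By Eq.~(\ref{Parent}), the two quarks in $\sigma_o(s)$ receive independent kicks even at short distance. We can therefore evaluate their relative motion with ordinary heavy-quark diffusion. Only here do we use the further approximation of classical, nonrelativistic Langevin motion. The drag $\gamma(\tau)$ and the temperature $T(\tau)$ are uniform in space, and $\gamma=0$ before $\tau_0$.

Along each Cartesian axis let the flow velocity be $\Omega(\tau)x$ with $\Omega\ge0$. Bjorken expansion has $\Omega_z=1/\tau$, and a cylinder of radius $R(\tau)$ has $\Omega_{x,y}=\dot R/R$. Each component of the relative position and velocity obeys
\begin{equation}\label{Langevin}
\dot r=v,\qquad \dot v=-\gamma(v-\Omega r)+\zeta,\qquad
\langle\zeta(\tau)\zeta(s)\rangle=\frac{2\gamma T}{\mu}\,\delta(\tau-s),
\end{equation}
with $\mu=m_b/2$. The pair is created at $\tau=0$ with ${\bf r}=0$ and an arbitrary density $\varphi({\bf v}_0)$ of relative velocities. For each axis define $\xi$ by
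\begin{equation}\label{xi}
\ddot\xi+\gamma(\dot\xi-\Omega\xi)=0,\qquad \xi(0)=0,\quad\dot\xi(0)=1 .
\end{equation}
This function is increasing, and $\xi_z=\tau$ for any drag.

The combination $D=\xi v-\dot\xi r$ vanishes up to $\tau_0$ and satisfies $\dot D=-\gamma D+\xi\zeta$. Hence $w=D/\xi$ is independent of ${\bf v}_0$. It is Gaussian with variance $T^{\rm eff}/\mu$, where
\begin{equation}\label{Teff}
T^{\rm eff}(\tau)=2\int_{\tau_0}^\tau ds\,\gamma(s)\,T(s)\,\frac{\xi(s)^2}{\xi(\tau)^2}\,e^{-2\int_s^\tau\gamma\,d\tau'} .
\end{equation}
From $d(r/\xi)/d\tau=D/\xi^2$ we get $r=\xi\,(v_0+\chi)$, where $\chi=\int_{\tau_0}^\tau ds\,D/\xi^2$ depends only on the noise. At $r=0$ we have $w=v$. The phase-space density at contact is therefore
\begin{equation}\label{Contact}
f({\bf r}=0,{\bf v},\tau)=\frac{\mathcal M({\bf v})}{\xi_x\,\xi_y\,\tau}\,
\big\langle\varphi(-\boldsymbol\chi)\big\rangle_{{\bf w}={\bf v}} .
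\end{equation}
Here $\mathcal M$ is the normalized Maxwellian with the three temperatures (\ref{Teff}), and the bracket is the noise average at given ${\bf w}$. This bracket never exceeds $\max\varphi$.

Suppose that $\varphi$ is flat over the range of $\boldsymbol\chi$, and that capture is local with cross-section $\sigma_F$. The correlated formation rate is then
\begin{equation}\label{Vcorr}
J_{\rm corr}=\nu_1\frac{\langle\sigma_F|{\bf v}|\rangle_{\mathcal M}}{V_{\rm corr}},\qquad
V_{\rm corr}=\frac{\xi_x\,\xi_y\,\tau}{\varphi(0)} .
\end{equation}
For correlated pairs, Eq.~(\ref{Vcorr}) replaces both the growing sphere and the relaxation factor of Ref.~\cite{WuRapp}. It depends on hard production only through the density of pairs at threshold, $\nu_1\varphi(0)$. No thermalization of the full spectrum is required, because pairs with large relative velocity do not meet again.

As an illustration, take constant $T$ and $\gamma$, no transverse flow and $\tau_0\to0$. At $\gamma\tau=1$ we find $\xi_x=\xi_y=(1-e^{-1})\tau$, so the contact density is 2.5 times its free-streaming value. Equation~(\ref{Teff}) gives $T^{\rm eff}_z=0.43\,T$ and $T^{\rm eff}_{x,y}=0.51\,T$. A reduced effective temperature was found earlier in the Boltzmann study of Liu, Ko and Li~\cite{LiuKoLi}.

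\paragraph{Range of validity.}
Equations~(\ref{Main}) and (\ref{RAA}) are statements about the regulated Lindblad equation (\ref{Lind}). They inherit its Born-Markov approximation, and they omit the exchange of identical quarks and hadronic interactions. The constants in the error terms depend on the rates, the lifetime and the number of pairs. The bound (\ref{Bound}) is far too large to certify a numerical accuracy at $N_c=3$, so $1/9$ and $1/81$ are only the parametric sizes of the corrections.

The recapture of a pair after its dissociation is of order $1/N_c^2$ in Eq.~(\ref{RAA}), but it can matter numerically~\cite{Yao,Brambilla}. It is included to all orders in Eq.~(\ref{Binary}) when the two-body equations are solved at $N_c=3$. That form is the one to prefer for a comparison with data, and Eq.~(\ref{Ternary}) then measures its leading error.

\section{Conclusions}

We have reduced the quantum evolution of many interacting $b\bar b$ pairs in the QGP to a sequence of few-body problems. Each additional heavy quark that takes part in the formation or destruction of a bottomonium costs a factor $1/N_c^2$, with no assumption on the density or the strength of the rates. At leading order dissociation and recombination decouple into a Bateman chain of density matrices. This gives $R_{AA}$ with primordial, correlated and uncorrelated contributions, and it contains the rate-equation solution as a special case. The first many-body correction is fixed by six three-body problems. Their numerical evaluation, and the comparison with the $\Upsilon(nS)$ measurements, remain to be done.

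\end{document}
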